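# On the positive part of a matrix and sums of graph eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the averaged variational principle of Harrell and Stubbe and of their Weyl-type bound for subgraphs of the cubic lattice. Each proof is a single chain of inequalities, using that the positive part of a self-adjoint operator dominates both the operator and zero.

The lattice bound is proved without the variational principle, and for a larger class of matrices. If $M$ is any Hermitian matrix indexed by $n$ points of $\mathbb Z^\nu$, with eigenvalues $\mu_j$ in increasing order, then for $1\le k\le n$,

$$
\sum_{j=0}^{k-1}\mu_j\le \frac kn\sum_{x,y}M_{xy}\prod_{\ell=1}^{\nu}\operatorname{sinc}\!\Big(\pi (k/n)^{1/\nu}(x_\ell-y_\ell)\Big).
$$

The bounds for sums of Laplacian eigenvalues and of their squares are then read off from the entries of two matrices. One coefficient in the original statement for squares is corrected.

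## 1. Introduction

A graph that fits inside a lattice of low dimension must have many small Laplacian eigenvalues. Harrell and Stubbe [7] made this precise: for a subgraph of the $\nu$-dimensional cubic lattice with $n$ vertices and $m$ edges, the lowest $k$ eigenvalues add up to at most $\frac{\pi^2m}{3}(k/n)^{1+2/\nu}$. They derived this, together with a finer bound and an estimate for squares, from an abstract theorem, the *averaged variational principle* [7, Theorem 3.1]. This article reproves both the principle and the lattice bounds. (The only result assumed is the spectral theorem.)

The model for these inequalities is Kröger's bound for Neumann eigenvalues [9], the counterpart of the Dirichlet bound of Berezin [2] and Li and Yau [11]. Lattice versions of the Dirichlet problem are treated in [1, 8]. The shortest route to the results of [7] that we know goes through the work of El Soufi, Harrell, Ilias and Stubbe [3, §2]; see also [6, §1]. One projects a test vector off the low eigenvectors, applies the Rayleigh–Ritz inequality to the remainder, expands, averages, and specializes to a tight frame. The frame condition for plane waves comes from Parseval's identity, and the integrals for the Laplacian and its square are then evaluated separately, as in [7].

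The proof of the lattice bounds given here needs no projection of test vectors, no Rayleigh–Ritz inequality, no frame condition and no eigenvector expansion of plane waves. It uses one order relation between matrices, one elementary integral at two values of a parameter, and, for the squares, a count of walks of length two.

The ingredients are classical, and the contribution is the shorter argument. Plane waves are Kröger's test functions, and the cube of frequencies is taken from [7]. Expressing the trace of a positive part through plane waves goes back to Berezin [2] and, for the Neumann problem, to Laptev [10], who combines it with Jensen's inequality. An operator inequality equivalent to the second half of (2.1) below is noted in [6, §1]. Frank, Larson and Pfeiffer [5, §3.1] give an abstract form of Kröger's argument with exact remainders. For the abstract principle, whose known proof is already brief, the gain is only one of economy. The main saving is in the lattice bounds.

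**Definition 1.1.** Let $G$ be a finite simple graph with $n$ vertices and $m$ edges. Write $A$ for its adjacency matrix and $D$ for the diagonal matrix of its degrees $d_x$. The *Laplacian* $H:=D-A$ is positive semidefinite, with eigenvalues $0=\lambda_0\le\dots\le\lambda_{n-1}$.

The *cubic lattice* $\mathfrak Q^\nu$ has vertex set $\mathbb Z^\nu$ and joins points at distance one. Its subgraphs are not assumed to be induced or connected. For a vertex $x$ of such a subgraph, $d_x^{\parallel}$ counts the unordered pairs of its neighbors lying on opposite sides of $x$.

We set $\kappa:=k/n$ and $\operatorname{sinc}\theta:=\sin\theta/\theta$, with $\operatorname{sinc}0=1$. We shall use the identities

$$
\sum_x d_x=2m,\qquad \operatorname{Tr}H^2=2m+\sum_xd_x^2. \tag{1.1}
$$

## 2. The positive part of an operator and the averaged variational principle

For a self-adjoint operator $X$, let $X_+$ be obtained by replacing each eigenvalue $\xi$ with $\xi_+=\max(\xi,0)$. Since $\xi_+\ge0$ and $\xi_+\ge\xi$, we have, as quadratic forms,

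$$
X_+\ge0\qquad\text{and}\qquad X_+\ge X. \tag{2.1}
$$

In an integral of expectation values of $X_+$, the first relation lets us shrink the domain of integration, and the second lets us drop the subscript. These two steps prove the principle.

**Theorem 2.1** (Harrell–Stubbe). *Let $M$ be a self-adjoint operator with purely discrete spectrum $-\infty<\mu_0\le\mu_1\le\cdots$, orthonormal eigenvectors $\psi^{(j)}$ and quadratic form $q$. Let $f_z$ be a measurable family in the domain of $q$, indexed by a measure space $(\mathfrak M,\sigma)$, and let $\mathfrak M_0\subset\mathfrak M$ be measurable. Then for every eigenvalue $\mu_k$,*

$$
\begin{aligned}
&\mu_k\Big(\int_{\mathfrak M_0}\|f_z\|^2\,d\sigma-\sum_{j=0}^{k-1}\int_{\mathfrak M}|\langle f_z,\psi^{(j)}\rangle|^2\,d\sigma\Big)\\
&\qquad\le\int_{\mathfrak M_0}q(f_z)\,d\sigma-\sum_{j=0}^{k-1}\mu_j\int_{\mathfrak M}|\langle f_z,\psi^{(j)}\rangle|^2\,d\sigma,
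\end{aligned}\tag{2.2}
$$

*whenever the integrals converge.*

*Proof.* For $X=\mu_kI-M$ we have $\langle X_+f,f\rangle=\sum_{j<k}(\mu_k-\mu_j)|\langle f,\psi^{(j)}\rangle|^2$. By (2.1),

$$
\int_{\mathfrak M}\langle X_+f_z,f_z\rangle\,d\sigma\ \ge\ \int_{\mathfrak M_0}\langle X_+f_z,f_z\rangle\,d\sigma\ \ge\ \int_{\mathfrak M_0}\big(\mu_k\|f_z\|^2-q(f_z)\big)\,d\sigma ,
$$

which is (2.2) rearranged. $\square$

Replacing $\mu_k$ by any real number gives the Riesz-mean version of [3] by the same proof.

## 3. A bound for matrices on the lattice and consequences for graph spectra

On the lattice it is quicker to use (2.1) directly, so this section does not rely on Theorem 2.1. Fix a set $V$ of $n$ points of $\mathbb Z^\nu$. For $0<a\le1$ and $x,y\in V$, put

$$
S^{(a)}_{xy}:=\prod_{\ell=1}^\nu\operatorname{sinc}\big(\pi a(x_\ell-y_\ell)\big).
$$

Let $f_z\in\mathbb C^V$ be the vector with entries $e^{2\pi i\,x\cdot z}$. If $X$ is a Hermitian matrix indexed by $V$, then $\langle Xf_z,f_z\rangle=\sum_{x,y}X_{xy}e^{2\pi i(y-x)\cdot z}$. Since $\int_{-a/2}^{a/2}e^{2\pi iru}\,du=a\operatorname{sinc}(\pi ar)$,

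$$
T_a(X):=\int_{[-a/2,\,a/2]^\nu}\langle Xf_z,f_z\rangle\,dz=a^\nu\sum_{x,y}X_{xy}S^{(a)}_{xy}. \tag{3.1}
$$

In particular $T_a(I)=na^\nu$. Also $T_1(X)=\operatorname{Tr}X$, because sinc vanishes at the nonzero multiples of $\pi$.

**Theorem 3.1.** *Let $M$ be a Hermitian matrix indexed by $V$, with eigenvalues $\mu_0\le\dots\le\mu_{n-1}$. For $1\le k\le n$ and $a=\kappa^{1/\nu}$,*

$$
\sum_{j=0}^{k-1}\mu_j\le\kappa\sum_{x,y}M_{xy}S^{(a)}_{xy}. \tag{3.2}
$$

*Proof.* Put $t=\mu_{k-1}$ and $X=tI-M$. By (2.1), and since $T_a(I)=k$,

$$
kt-\sum_{j=0}^{k-1}\mu_j=\operatorname{Tr}X_+=T_1(X_+)\ \ge\ T_a(X_+)\ \ge\ T_a(X)=kt-T_a(M). \tag{3.3}
$$

Cancel $kt$ and use (3.1). $\square$

The lattice bounds of [7] are the cases $M=H$ and $M=H^2$.

**Proposition 3.2** (Harrell–Stubbe). *Let $G$ be a finite subgraph of $\mathfrak Q^\nu$ and let $1\le k\le n$. With $s=\operatorname{sinc}(\pi\kappa^{1/\nu})$ and $c=\cos(\pi\kappa^{1/\nu})$,*

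$$
\sum_{j=0}^{k-1}\lambda_j\le2m\kappa(1-s)\le\frac{\pi^2m}{3}\,\kappa^{1+2/\nu}, \tag{3.4}
$$

*and*

$$
\sum_{j=0}^{k-1}\lambda_j^2\le\kappa\Big[(1-s)^2\operatorname{Tr}H^2+2s(1-s)\sum_xd_x-2s(s-c)\sum_xd_x^\parallel\Big]. \tag{3.5}
$$

**Remarks 3.3.**

1. Inequality (3.5) is what the calculation in [7] yields. The statement in the arXiv version has $1-c$ in place of $s-c$, and in that form it is false; see Appendix A.

2. The middle of (3.3), $\operatorname{Tr}X_+\ge T_a(X)$, holds for all Hermitian $X$ and all $a\in(0,1]$. Taking $X=tI-H$ with $t$ real gives the Riesz-mean estimate of [7],
$$
\sum_j(t-\lambda_j)_+\ge a^\nu\big(nt-2m(1-\operatorname{sinc}\pi a)\big).
$$

3. Theorem 3.1 can be viewed as Ky Fan's principle [4] with the trial projector replaced by $\kappa S^{(a)}$, a finite section of a tensor power of the discrete sine kernel. It applies without change to weighted Laplacians, to the normalized Laplacian, and to every power of $H$.

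*Proof of Proposition 3.2.* Write $S=S^{(a)}$ with $a=\kappa^{1/\nu}$. Then $S_{xx}=1$, and $S_{xy}=s$ when $x$ and $y$ are adjacent. Hence $\sum H_{xy}S_{xy}=2m-2ms$, and (3.2) gives the first inequality of (3.4). The second follows from $1-\operatorname{sinc}\theta\le\theta^2/6$.

Since $H\ge0$, the eigenvalues of $H^2$ in increasing order are the $\lambda_j^2$. Put $Z=\sum d_x^2$ and $L=\sum d_x^\parallel$, and expand $H^2=D^2-DA-AD+A^2$. The first three terms contribute $Z-2sZ$ to $\sum(H^2)_{xy}S_{xy}$. The term $A^2$ contributes $S_{xy}$ for each of the $Z$ walks $x\sim p\sim y$ in $G$. Of these walks,

- $2m$ return to $x$, and have $S_{xy}=1$;
- $2L$ go straight, and have $S_{xy}=\operatorname{sinc}(2\pi a)=sc$;
- the other $Z-2m-2L$ turn a corner, and have $S_{xy}=s^2$.

Adding up,

$$
\sum_{x,y}(H^2)_{xy}S_{xy}=(1-s)^2Z+2m(1-s^2)-2s(s-c)L. \tag{3.6}
$$

By (1.1) this equals the bracket in (3.5), so (3.2) completes the proof. $\square$

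The cube was chosen because it gives a closed formula. We end with the best choice of frequencies, which also shows that the argument loses nothing asymptotically.

**Example 3.4.** Let $\varepsilon(z)=\frac1\nu\sum_\ell(1-\cos2\pi z_\ell)$ on $[-\frac12,\frac12]^\nu$, and let $B_\kappa$ be the sublevel set of $\varepsilon$ of volume $\kappa$. The chain (3.3) remains valid with $B_\kappa$ in place of the smaller cube. An edge in direction $\ell$ contributes $2-2\cos2\pi z_\ell$ to $\langle Hf_z,f_z\rangle$, and $B_\kappa$ is invariant under permutations of the coordinates. Therefore

$$
\sum_{j=0}^{k-1}\lambda_j\le2m\int_{B_\kappa}\varepsilon(z)\,dz. \tag{3.7}
$$

For $\nu=1$ this is the first bound in (3.4).

Now take for $G$ the product of $\nu$ paths with $N$ vertices each. Here $m=\nu n(1-1/N)$, and the eigenvalues are $2\nu\,\varepsilon(r/2N)$ with $r\in\{0,\dots,N-1\}^\nu$. The points $r/2N$ become equidistributed in $[0,\frac12]^\nu$, and $\varepsilon$ is even in each variable. So when $N\to\infty$ and $k/n\to\kappa_0>0$, both sides of (3.7), divided by $n$, tend to $2\nu\int_{B_{\kappa_0}}\varepsilon\,dz$. Thus (3.7) is asymptotically sharp in every dimension.

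## Appendix A. The last coefficient in the bound for squares

Let $G$ be the path on six vertices in $\mathfrak Q^1$, and let $k=1$. Then

$$
\operatorname{Tr}H^2=28,\qquad \sum_x d_x=10,\qquad \sum_x d_x^\parallel=4,\qquad s=\frac3\pi,\qquad c=\frac{\sqrt3}2 .
$$

With $1-c$ in place of $s-c$, the right side of (3.5) would be

$$
\tfrac16\big[28(1-s)^2+20s(1-s)-8s(1-c)\big]\approx-0.0176,
$$

whereas the left side is $\lambda_0^2=0$. The error is confined to the statement in [7]. The bracket in the last display of the proof given there is exactly (3.6).

## References

[1] F. Bauer, G. Lippner, Eigenvalue sum estimates for lattice subgraphs, *Pure Appl. Math. Q.* 18 (2022) 2339–2353.

[2] F. A. Berezin, Covariant and contravariant symbols of operators, *Izv. Akad. Nauk SSSR Ser. Mat.* 36 (1972) 1134–1167.

[3] A. El Soufi, E. M. Harrell II, S. Ilias, J. Stubbe, On sums of eigenvalues of elliptic operators on manifolds, *J. Spectr. Theory* 7 (2017) 985–1022; arXiv:1507.02632.

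[4] K. Fan, On a theorem of Weyl concerning eigenvalues of linear transformations I, *Proc. Natl. Acad. Sci. USA* 35 (1949) 652–655.

[5] R. L. Frank, S. Larson, P. Pfeiffer, Improved semiclassical eigenvalue estimates for the Laplacian and the Landau Hamiltonian, arXiv:2502.02388.

[6] E. M. Harrell II, L. Provenzano, J. Stubbe, Complementary asymptotically sharp estimates for eigenvalue means of Laplacians, arXiv:1806.10366.

[7] E. M. Harrell II, J. Stubbe, On sums of graph eigenvalues, *Linear Algebra Appl.* 455 (2014) 168–186. Statements are quoted from arXiv:1308.5340.

[8] B. Hua, R. Li, Eigenvalue estimates for the poly-Laplace operator on lattice subgraphs, arXiv:2411.11071.

[9] P. Kröger, Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space, *J. Funct. Anal.* 106 (1992) 353–357.

[10] A. Laptev, Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces, *J. Funct. Anal.* 151 (1997) 531–545.

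[11] P. Li, S.-T. Yau, On the Schrödinger equation and the eigenvalue problem, *Comm. Math. Phys.* 88 (1983) 309–318.
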